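\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[A conditional bootstrap for non-differentiable statistics]{A uniformly valid bootstrap for homogeneity tests based on multiple eigenvalues and other non-differentiable statistics}
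\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bootstrap, multiple eigenvalues, conditional inference, change point detection, nonstationary time series}

\begin{abstract}
Eigenvalues are not differentiable where they coincide, and both the normal approximation and the bootstrap break down near such points. We show that this obstacle can be removed when the goal is to test whether the covariance structure is constant over a sample. We construct a bootstrap that holds fixed a regularized efficient estimator of the common covariance. Its $p$-value is asymptotically uniform, with an error bound that involves no eigenvalue gaps and depends on the dimension only through an effective rank. The data may be serially dependent, and their autocovariances and higher moments may vary arbitrarily in time. Two standard multiplier bootstraps are shown to have asymptotic size arbitrarily close to one in this setting. The new test detects breaks at the parametric rate, and its bootstrap statistic is equivalent to the usual one when the eigenvalue is isolated. The method applies to every Lipschitz functional of a partial sum process in Euclidean space.
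\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is concerned with calibrating tests of homogeneity that are built from a non-differentiable function of sample moments. The leading example is an eigenvalue of a covariance matrix. One may ask, for instance, whether the strength of the dominant factor in a panel is the same throughout the observation period. If two factors are of nearly equal strength, then the null distribution of the natural test statistic depends on $T^{1/2}$ times the difference of the two eigenvalues, where $T$ is the sample size. This quantity cannot be estimated consistently.

The difficulty has a long history. The non-normal limits of sample eigenvalues under ties were studied by Anderson (1963) and Eaton and Tyler (1991). Beran and Srivastava (1985, 1987) found that the bootstrap requires simple eigenvalues, and D\"umbgen (1993) and Fang and Santos (2019) traced such failures to the lack of differentiability. Available remedies include resampling fewer observations and estimating the pattern of ties (Hall et al.\ (2009)). These do not reproduce the null distribution when gaps are of order $T^{-1/2}$. We refer to Andrews and Guggenberger (2010) and Hirano and Porter (2012) for the general obstacles to uniform inference.

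In change point analysis, the eigenvalues of partial sample covariance matrices are used by Horv\'ath and Rice (2015), Kao et al.\ (2018), Aue et al.\ (2020) and D\"ornemann and Paul (2024). Their limit theorems for individual eigenvalues assume that these are separated. For stationary data one may instead permute blocks of observations, as Kirch (2007) does for the mean. Constancy of the covariance does not make blocks exchangeable, however, and permutation tests of a non-pivotal statistic are then invalid in general (cf.\ Chung and Romano (2013)). The multiplier bootstrap of Zhou (2013) accommodates nonstationarity, but it is designed for linear statistics. To our knowledge, no calibration has been shown to have asymptotically exact size uniformly over ties and near ties when only the covariance is assumed constant.

We provide such a calibration. Rather than estimating the null distribution, we estimate a conditional distribution that is free of the unknown covariance. Conditioning on an asymptotically sufficient statistic is the idea behind the tests of Moreira (2003) and Andrews and Mikusheva (2016), and perturbing that statistic with noise is used by Barber and Janson (2022). Here the sufficient statistic depends on the inverses of time varying long run covariance operators, which need be neither invertible nor locally estimable. We replace it with the residual of a ridge regression of the full sample sum on the CUSUM path. An added noise term, matched to the ridge penalty, cancels the part of the remaining correlation that is not small.

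Section \ref{main} contains the model, the bootstrap and the main theorem. In Section \ref{alt} we show that the standard bootstraps fail, and we study the new test under alternatives. Other non-differentiable statistics are treated in Section \ref{other}. The proofs are in Section \ref{proofs}.

\section{Model, assumptions, and asymptotics under $H_0$}\label{main}

Let $X_t=\mu+Z_t$, $1\le t\le T$, take values in a real separable Hilbert space $\mathbb H$, with $EZ_t=0$. The space and the distribution may depend on $T$. Put $C_t=EZ_t\otimes Z_t$ and $C=T^{-1}\sum_tC_t$. We wish to test
$$
H_0:\;C_1=C_2=\dots=C_T .
$$
Let $\G$ be the Hilbert space of self-adjoint Hilbert--Schmidt operators on $\mathbb H$. We write $|\cdot|$ for the norm of any Hilbert space, $\|\cdot\|$ for the operator norm, $\top$ for the adjoint, and $\|x\|_q=(E|x|^q)^{1/q}$. The letter $c$ denotes absolute constants, which may change from line to line.

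Fix $j\le\dim\mathbb H$. For $A\in\G$ let
$$
\lambda_j(A)=\sup_{\dim V=j}\;\min_{v\in V,\,|v|=1}\langle v,Av\rangle .
$$
Weyl's inequality states that $|\lambda_j(A)-\lambda_j(A')|\le\|A-A'\|\le|A-A'|$.

Let $\nu_s$, $-\infty<s<\infty$, be independent. For a function $x_t$ of $(\nu_s)_{s\le t}$ we set $x_t^{(m)}=E(x_t\mid\nu_{t-m},\dots,\nu_t)$.

\begin{assumption}\label{as}
Each $Z_t$ is a measurable function of $(\nu_s)_{s\le t}$, and for some $\rho\ge1$
$$
\max_t\|Z_t\|_8+\sum_{m=0}^\infty\max_t\|Z_t-Z_t^{(m)}\|_8\le\rho^{1/2}
\qquad\text{and}\qquad\lambda_j(C)\ge1/\rho .
$$
\end{assumption}

This is a nonstationary form of $L^8$--$m$--approximability (cf.\ H\"ormann and Kokoszka (2010)). It says nothing about gaps or multiplicities, and no long run variance is required to be positive. After rescaling the data, $\rho$ plays the role of an effective rank.

Throughout, $u$ ranges over $\{0,1/T,\dots,1\}$. With $\bar X$ the sample mean, let
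$$
S(u)=T^{-1/2}\sum_{t\le Tu}(X_t-\bar X)\otimes(X_t-\bar X),\qquad B(u)=S(u)-uS(1).
$$
Our test statistic is the unstudentized eigenvalue CUSUM of Horv\'ath and Rice (2015),
$$
\Lambda=\Psi_j(S),\qquad\text{where}\quad \Psi_j(x)=\max_u|\lambda_j(x(u))-u\lambda_j(x(1))| .
$$

We now describe the bootstrap. It has two tuning parameters $\delta,h\in(0,1]$. Let $n=\lfloor T^{1/3}\rfloor$, $u_b=\lfloor bT/n\rfloor/T$, and
$$
R_b=B(u_b)-B(u_{b-1}),\qquad a_b(u)=I\{u_b\le u\}-u,\qquad 1\le b\le n .
$$
With independent standard normal multipliers $\xi_b$, put
$$
W^*(u)=\sum_{u_b\le u}\xi_bR_b,\qquad B^*(u)=W^*(u)-uW^*(1)=\sum_{b=1}^n\xi_ba_b(u)R_b .
$$
Let $\cL$ be the space of $\G$--valued paths with $x(0)=0$ and norm $|x|^2=T^{-1}\sum_u|x(u)|^2$. Define $F:\R^n\to\G$ and $L:\R^n\to\cL$ by $F\xi=W^*(1)$ and $L\xi=B^*$. The ridge regression operator of $W^*(1)$ on $B^*$ is
\begin{equation}\label{khat}
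\hat K=FL^\top(LL^\top+\delta)^{-1}=F(L^\top L+\delta)^{-1}L^\top .
\end{equation}
The second form requires inverting only an $n\times n$ matrix. Given the data, let $\eta,\eta^*$ be $N(0,\delta\hat K\hat K^\top)$ and let $U,U^*$ be uniform on $[0,1]$, with $\xi,\eta,\eta^*,U,U^*$ independent. The bootstrap path and statistic are
\begin{equation}\label{sstar}
S^*(u)=B^*(u)+u\left\{\bigl(S(1)-\hat KB-\eta\bigr)+\bigl(\hat KB^*+\eta^*\bigr)\right\},\qquad\Lambda^*=\Psi_j(S^*).
\end{equation}
The variables $\eta$ and $U$ are drawn once, while $\xi,\eta^*,U^*$ are redrawn in each replication. Writing $P^*$ and $E^*$ for probability and expectation given the data, $\eta$ and $U$, we define
\begin{equation}\label{pval}
p=P^*\{\Lambda^*+hU^*\ge\Lambda+hU\}.
\end{equation}
The terms $hU$ and $hU^*$ break ties, and they allow us to dispense with nondegeneracy conditions. Let
$$
\eps=\delta^{1/16}+\delta^{-2}T^{-1/18}.
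$$

\begin{theorem}\label{th-main}
If $H_0$ and Assumption \ref{as} hold, then
$$
\sup_{0\le\alpha\le1}|P\{p\le\alpha\}-\alpha|\le c\rho^{c}(\eps/h)^{1/2}.
$$
\end{theorem}

If $\delta=T^{-\gamma}$ with $0<\gamma<1/36$ and $h=\min(1,\eps^{1/2})$, then the bound is $c\rho^cT^{-\gamma'}$ for some $\gamma'>0$. The rejection probability therefore tends to $\alpha$ along every sequence of null distributions for which $\rho$ grows at most like a small power of $T$. The result may also be phrased in terms of critical values.

\begin{cor}\label{cor}
Let $q_\alpha=\inf\{x:P^*\{\Lambda^*\le x\}\ge1-\alpha\}$, $0<\alpha<1$. Under the conditions of Theorem \ref{th-main},
$$
P\{\Lambda>q_\alpha+h\}-c\rho^{c}(\eps/h)^{1/2}\le\alpha\le P\{\Lambda>q_\alpha-h\}+c\rho^{c}(\eps/h)^{1/2}.
$$
\end{cor}

\begin{rem}
For a panel of $N$ series, use the inner product $N^{-1}\sum_ix_iy_i$. By Minkowski's inequality, the first part of Assumption \ref{as} holds with bounded $\rho$ if the series have bounded eighth moments and a common summable bound on their approximation errors. The second part holds if there are at least $j$ pervasive factors. In this case $N$ is unrestricted, and the factors may have equal strengths. If there are no factors and the $j$th eigenvalue of the covariance matrix is bounded away from zero, then $\rho=O(N)$. This covers multiplicities that diverge with $T$.
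\end{rem}

\begin{rem}
The exponents have not been optimized and are not meant as guidance for choosing $\delta$ and $h$. The theorem does not cover effective ranks proportional to $T$. The test is randomized through $\eta$ and $U$.
\end{rem}

\section{Changepoint detection}\label{alt}

\subsection{Failure of the standard bootstraps}
There are two simpler ways to use the multipliers. The ordinary bootstrap adds simulated noise to the fitted null model, and the pinned bootstrap holds the sample covariance fixed:
$$
S^\dagger(u)=uS(1)+W^*(u),\qquad S^\ddagger(u)=uS(1)+B^*(u).
$$
Let $\Lambda^\dagger=\Psi_j(S^\dagger)$ and $p^\dagger=P^*\{\Lambda^\dagger\ge\Lambda\}$, and define $\Lambda^\ddagger$ and $p^\ddagger$ likewise.

Take $j=1$, $\mathbb H=\R^N$ with the usual inner product, and $Z_t=\sigma_tG_t$, where the $G_t$ are $N(0,I_N)$ and all $\sigma_t,G_t$ are independent. Fix $\kappa\in\{1,2\}$. For $t\le T/2$ let $\sigma_t=\kappa^{1/2}$ with probability $1/\kappa$ and $\sigma_t=0$ otherwise. For $t>T/2$ let $\sigma_t=1$. Then $C_t=I_N$ for all $t$, and for $\kappa=1$ the observations are independent and identically distributed normal vectors.

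\begin{theorem}\label{th-fail}
Let $0<\alpha<1$. In this model,
$$
\lim_{N\to\infty}\liminf_{T\to\infty}P\{p^\dagger\le\alpha\}=1\quad\text{for }\kappa=1,2,
$$
and the same holds for $p^\ddagger$ if $\kappa=2$.
\end{theorem}

For each $N$, Theorem \ref{th-main} applies to this model with a fixed $\rho$.

\subsection{Behavior under alternatives}
We measure the change in the covariance, and the part of it that is visible in the $j$th eigenvalue, by
$$
\omega=\max_t|C_t-C|\qquad\text{and}\qquad s=\max_u\Bigl|\lambda_j\Bigl(T^{-1}\sum_{t\le Tu}C_t\Bigr)-u\lambda_j(C)\Bigr| .
$$

\begin{theorem}\label{th-power}
If Assumption \ref{as} holds and $s>0$, then for all $\delta,h,\alpha\in(0,1]$
$$
P\{p>\alpha\}\le\frac{c}{\alpha}\left(\frac{\rho}{sT^{1/2}}+\frac{\omega}{sn^{1/2}}\right).
$$
\end{theorem}

For example, let $j=1$, and suppose that $\Delta\,v\otimes v$ is added to the covariance after time $\vartheta T$. Here $\Delta>0$, $0<\vartheta<1$, and $v$ is any unit vector in the leading eigenspace. Then $s\ge\vartheta(1-\vartheta)\Delta$ and $\omega\le\Delta$, so the test is consistent whenever $T^{1/2}\Delta/\rho\to\infty$.

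The next result shows that the conditioning has no first order effect on the bootstrap statistic when the eigenvalue is isolated. It covers both $H_0$ and local alternatives.

\begin{theorem}\label{th-sep}
Suppose that Assumption \ref{as} holds, that $\omega\le\rho T^{-1/2}$, and that $\lambda_j(C)$ is simple and at distance at least $1/\rho$ from the rest of the spectrum of $C$. Then
$$
E|\Lambda^*-\Lambda^\dagger|\le c\rho^c\delta^{-1}T^{-1/6}.
$$
\end{theorem}

\section{Results for other non-differentiable statistics}\label{other}

Let $Y_t=\theta+y_t\in\R^D$, where $y_t$ is a centered function of $(\nu_s)_{s\le t}$ and, for some $r\ge1$,
\begin{equation}\label{dep}
\max_t\|y_t\|_4+\sum_{m=0}^\infty\max_t\|y_t-y_t^{(m)}\|_4\le r .
\end{equation}
Put $S(u)=T^{-1/2}\sum_{t\le Tu}Y_t$. Define $p$ by \eqref{khat}--\eqref{pval} with $\G=\R^D$ and with $\Psi_j$ replaced by a functional $\Psi$, which may depend on $T$.

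\begin{theorem}\label{th-gen}
If \eqref{dep} holds and $|\Psi(x)-\Psi(x')|\le2\max_u|x(u)-x'(u)|$ for all paths $x,x'$, then for every $\theta\in\R^D$
$$
\sup_{0\le\alpha\le1}|P\{p\le\alpha\}-\alpha|\le c(rD)^{c}(\eps/h)^{1/2}.
$$
\end{theorem}

Not even directional differentiability is needed. The theorem covers CUSUM statistics for maxima, order statistics and norms of a mean vector, and for singular values of a mean matrix. If $\Psi$ uses only finitely many fixed values of $u$, it gives multi-sample tests of a common $\theta$ in which the samples may otherwise have different distributions.

\section{Technical Results}\label{proofs}

\subsection{Preliminary lemmas}
We write $d_1$ for the Wasserstein distance of order one between the laws of two random vectors. It is the supremum of $|Ef(x)-Ef(x')|$ over $1$--Lipschitz $f$, and also the infimum of $E|x-x'|$ over couplings. The first three lemmas are standard, and we include their short proofs. For the decomposition in the first, cf.\ Wu (2007). For bounds like those in the third, cf.\ Li and Li (2005).

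\begin{lemma}\label{l-max}
Let $q\in\{4,8\}$, and let $y_t$ be centered Hilbert space valued functions of $(\nu_s)_{s\le t}$ that satisfy \eqref{dep} with $\|\cdot\|_q$ in place of $\|\cdot\|_4$. Then
$$
\Bigl\|\max_{i\le k}\Bigl|\sum_{t=t_0+1}^{t_0+i}y_t\Bigr|\Bigr\|_q\le crk^{1/2}.
$$
\end{lemma}

\begin{proof}
Write $y_t=\sum_{m\ge0}y_{t,m}$, where $y_{t,m}=y_t^{(m)}-y_t^{(m-1)}$ and $y_t^{(-1)}=0$. Since $y_{t,m}$ is a conditional expectation of $y_t-y_t^{(m-1)}$, we have $\sum_m\max_t\|y_{t,m}\|_q\le r$. For fixed $m$, the $y_{t,m}$ are martingale differences in reversed time with respect to $\sigma(\nu_s,s\ge t-m)$. Apply the Burkholder--Davis--Gundy inequality for Hilbert space valued martingales and sum over $m$.
\end{proof}

\begin{lemma}\label{l-w}
{\rm (i)} If $H,H'$ are covariance matrices and $\gamma$ is standard normal in $\R^k$, then $E|H^{1/2}\gamma-H'^{1/2}\gamma|\le(k\|H-H'\|)^{1/2}$.

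{\rm (ii)} If $x_b\in\R^k$ are independent and centered, and $x^\circ$ is centered normal with the covariance of $\sum_bx_b$, then $d_1(\sum_bx_b,x^\circ)\le c(k\sum_bE|x_b|^3)^{1/3}$.
\end{lemma}

\begin{proof}
Part (i) follows from $\|H^{1/2}-H'^{1/2}\|\le\|H-H'\|^{1/2}$ (Bhatia (1997), Theorem X.1.1).

For (ii), let $f$ be $1$--Lipschitz and $f_\sigma(x)=Ef(x+\sigma\gamma)$. Then $|f-f_\sigma|\le\sigma k^{1/2}$, and the third derivative of $f_\sigma$ along any unit vector is at most $c\sigma^{-2}$ in absolute value. Replace the $x_b$ one at a time by normal vectors $x_b^\circ$ with the same means and covariances. Since $E|x_b^\circ|^3\le cE|x_b|^3$, Taylor's formula bounds the distance by $2\sigma k^{1/2}+c\sigma^{-2}\sum_bE|x_b|^3$. Now minimize over $\sigma$.
\end{proof}

Let $\Pi$ be the projection onto the span of the eigenvectors of $C$ with eigenvalues larger than $\lambda_j(C)/2$. Under Assumption \ref{as} we have $\tr C\le\rho$, so the rank of $\Pi$ lies between $j$ and $2\rho^2$. We write $A_\Pi$ for $\Pi A\Pi$ regarded as an operator on $\Pi\mathbb H$.

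\begin{lemma}\label{l-pert}
Suppose that Assumption \ref{as} holds, and let $A=tC+Y$ with $t>0$ and $Y\in\G$.

{\rm (i)} $|\lambda_j(A)-\lambda_j(A_\Pi)|\le\min(2|Y|,\,16\rho|Y|^2/t)$.

{\rm (ii)} If $\lambda_j(C)$ is isolated as in Theorem \ref{th-sep}, with unit eigenvector $v$, then $|\lambda_j(A)-\langle v,Av\rangle|\le8\rho|Y|^2/t$.
\end{lemma}

\begin{proof}
Let $Q$ be an orthogonal projection that commutes with $C$. The off-diagonal block of $A$ with respect to $Q$ has norm at most $|Y|$. Hence for every $g>0$, in the sense of quadratic forms,
\begin{equation}\label{block}
(A_Q-|Y|^2/g)\oplus(A_{I-Q}-g)\;\le\;A\;\le\;(A_Q+|Y|^2/g)\oplus(A_{I-Q}+g).
\end{equation}

(i) Put $\ell=t\lambda_j(C)\ge t/\rho$. Both eigenvalues are within $|Y|$ of $\ell$. This gives the first bound, and also the second if $|Y|>\ell/8$. If $|Y|\le\ell/8$, take $Q=\Pi$ and $g=\ell/4$. Then $A_{I-\Pi}+g\le7\ell/8\le\lambda_j(A_\Pi)$, so \eqref{block} gives $\lambda_j(A)\le\lambda_j(A_\Pi)+4|Y|^2/\ell$. Finally, $\lambda_j(A)\ge\lambda_j(A_\Pi)$ by the definition of $\lambda_j$.

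(ii) Put $g=t/(4\rho)$. If $|Y|>g$, use the bound $2|Y|$. Otherwise take $Q=v\otimes v$. Exactly $j-1$ eigenvalues of $A_{I-Q}$ exceed $\langle v,Av\rangle$, and the spectrum of $A_{I-Q}$ is at distance at least $2g$ from this number. The $j$th eigenvalues of the two outer operators in \eqref{block} are therefore $\langle v,Av\rangle\mp|Y|^2/g$.
\end{proof}

\subsection{Proof of Theorems \ref{th-main} and \ref{th-gen}}
We treat both theorems in one framework. Let $\G$ be a separable Hilbert space, let the centered variables $y_t\in\G$ satisfy \eqref{dep}, and suppose that
\begin{equation}\label{frame}
S(u)=uT^{1/2}\theta+W(u)+e(u),\qquad W(u)=T^{-1/2}\sum_{t\le Tu}y_t,
\end{equation}
where $e(0)=0$ and $\|\max_u|e(u)|\|_4\le rT^{-1/2}$. Let $\mathsf P$ be an orthogonal projection in $\G$ of rank $D\ge1$, and assume that
\begin{equation}\label{lip}
|\Psi(x)-\Psi(x')|\le2\max_u|\mathsf Px(u)-\mathsf Px'(u)| .
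\end{equation}
Let $p_\Psi$ be defined by \eqref{khat}--\eqref{pval} with $\Psi$ in place of $\Psi_j$. We use $\lesssim$ for inequality up to a factor $c(rD)^c$, and we put $\osc_Jx=\max_{u,u'\in J}|x(u)-x(u')|$. Note that $1/(2n)\le u_b-u_{b-1}\le2/n$.

\begin{lemma}\label{l-osc}
We have $\|R_b\|_4\le crn^{-1/2}$, and for every interval $J$ of length at most $x$, where $1/n\le x\le1$,
\begin{equation}\label{osc}
\|\osc_JB\|_4+\|\osc_JB^*\|_4\le crx^{1/2}.
\end{equation}
Moreover, $S^*(u)=B^*(u)+u(T^{1/2}\theta+Y^*)$ with $E|Y^*|^2\le cr^4/\delta$.
\end{lemma}

\begin{proof}
The bounds on $R_b$ and $B$ follow from Lemma \ref{l-max}. Doob's inequality gives
$$
E^*(\osc_JW^*)^4\le c\Bigl(\sum_{u_b\in J}|R_b|^2\Bigr)^2,
$$
and the sum has at most $cnx$ terms. Applying this to $J$ and to $[0,1]$ proves \eqref{osc}.

We have $Y^*=W(1)+e(1)+\hat K(B^*-B)+\eta^*-\eta$. Since $\|(L^\top L+\delta)^{-1}L^\top\|\le(4\delta)^{-1/2}$, the squared Hilbert--Schmidt norm of $\hat K$ is at most $\sum_b|R_b|^2/(4\delta)$. Thus $E|\eta|^2=E|\eta^*|^2\le cr^2$, and $E|\hat K(B^*-B)|^2\le cr^4/\delta$ by the Cauchy--Schwarz inequality.
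\end{proof}

Next we pass to independent blocks. Let
$$
V_b=E\bigl(W(u_b)-W(u_{b-1})\mid\nu_s,\;Tu_{b-1}<s\le Tu_b\bigr),\qquad\zeta_b=(V_b,a_bV_b)\in\G\oplus\cL .
$$
The $\zeta_b$ are independent and centered, and $\|\zeta_b\|_4\le crn^{-1/2}$. Let $(G^\circ,B^\circ)$ be centered Gaussian with the same covariance operator as $\sum_b\zeta_b$. Define
$$
\Gamma=\cov(B^\circ,B^\circ):\cL\to\cL,\qquad\Xi=\cov(G^\circ,B^\circ):\cL\to\G,\qquad K=\Xi(\Gamma+\delta)^{-1}.
$$
Then $\|\Gamma\|+\|\Xi\|+E|G^\circ|^2\le cr^2$. The sample versions are $\hat\Gamma=LL^\top$ and $\hat\Xi=FL^\top$, and $\hat K=\hat\Xi(\hat\Gamma+\delta)^{-1}$.

\begin{lemma}\label{l-block}
We have
\begin{gather}
E\Bigl|\bigl(S(1)-T^{1/2}\theta,\,B\bigr)-\sum_b\zeta_b\Bigr|\le crn^{-1/4},\label{b1}\\
E\bigl(\|\hat\Gamma-\Gamma\|+\|\hat\Xi-\Xi\|\bigr)\le cr^2n^{-1/2}.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
The conditional expectation defining $V_b$ replaces $y_t$ by $y_t^{(m)}$ with $m=t-Tu_{b-1}-1$. By \eqref{dep},
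\begin{equation}\label{b3}
\|W(u_b)-W(u_{b-1})-V_b\|_4\le rT^{-1/2}.
\end{equation}
By Lemma \ref{l-max}, the largest oscillation of $W$ over the $n$ blocks has expectation at most $(n\cdot cr^4n^{-2})^{1/4}$. Hence
$$
E\max_u\Bigl|W(u)+e(u)-\sum_{u_b\le u}V_b\Bigr|\le(n+1)rT^{-1/2}+crn^{-1/4}\le crn^{-1/4},
$$
which implies \eqref{b1}.

Put $\hat\zeta_b=(R_b,a_bR_b)$. Since
$$
R_b=(W+e)(u_b)-(W+e)(u_{b-1})-(u_b-u_{b-1})(W+e)(1),
$$
\eqref{b3} gives $\|\hat\zeta_b-\zeta_b\|_4\le cr/n$. Therefore $E\sum_b\|\hat\zeta_b\otimes\hat\zeta_b-\zeta_b\otimes\zeta_b\|\le cr^2n^{-1/2}$. By independence, the expected squared Hilbert--Schmidt norm of $\sum_b(\zeta_b\otimes\zeta_b-E\zeta_b\otimes\zeta_b)$ is at most $\sum_bE|\zeta_b|^4\le cr^4/n$. As $\hat\Gamma,\hat\Xi$ are blocks of $\sum_b\hat\zeta_b\otimes\hat\zeta_b$, and $\Gamma,\Xi$ are the same blocks of $\sum_bE\zeta_b\otimes\zeta_b$, we obtain \eqref{b2}.
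\end{proof}

\begin{prop}\label{prop}
Under \eqref{dep}, \eqref{frame} and \eqref{lip}, we have $d_1(p_\Psi,U)\lesssim\eps/h$.
\end{prop}

\begin{proof}
The claim is trivial if $\eps>1$ or if $T$ is bounded by an absolute constant. We may therefore assume that $M=\lceil\delta^{-1/4}\rceil\le n$.

\smallskip
{\it Step 1: finite dimensional summaries.}
Split $\{1/T,\dots,1\}$ into $M$ consecutive cells with between $T/(2M)$ and $2T/M$ points each, and let $i(u)$ be the index of the cell containing $u$. For $x\in\cL$, let $\mathsf Mx\in(\mathsf P\G)^M$ be the vector of cell averages of $\mathsf Px$. Then $\|\mathsf M\|\le(2M)^{1/2}$. For $a,w\in\mathsf P\G$, $\beta\in(\mathsf P\G)^M$ and $z=(\beta,w)$, define
$$
f(a,z)=\Psi\bigl(u\mapsto\beta_{i(u)}+u(a+w)\bigr),
$$
where the path is taken to be $0$ at $u=0$. By \eqref{lip}, $f$ is $4$--Lipschitz on a Euclidean space of dimension $k=(M+2)D\lesssim\delta^{-1/4}$.

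Let $H=\delta\mathsf PKK^\top\mathsf P$ and $\hat H=\delta\mathsf P\hat K\hat K^\top\mathsf P$. Since $p_\Psi$ depends on $\eta$ only through $\mathsf P\eta$, we may assume that $\mathsf P\eta=\hat H^{1/2}\gamma$, where $\gamma$ is standard normal in $\mathsf P\G$, independent of the data and of the other auxiliary variables, and held fixed under $P^*$. Put $\eta^\circ=H^{1/2}\gamma$ and
\begin{align*}
A&=\mathsf P(S(1)-KB)-\eta^\circ,& z&=(\mathsf MB,\;\mathsf PKB+\eta^\circ),\\
A^\circ&=\mathsf P(T^{1/2}\theta+G^\circ-KB^\circ)-\eta^\circ,& z^\circ&=(\mathsf MB^\circ,\;\mathsf PKB^\circ+\eta^\circ),\\
\hat A&=\mathsf P(S(1)-\hat KB-\eta),& z^*&=(\mathsf MB^*,\;\mathsf P(\hat KB^*+\eta^*)),
\end{align*}
with $(G^\circ,B^\circ)$ independent of $\gamma$. The paths that define $f(A,z)$ and $f(\hat A,z^*)$ are $\mathsf PS$ and $\mathsf PS^*$, except that $B$ and $B^*$ are replaced by their cell averages. By \eqref{osc}, the largest oscillation of $B$ or $B^*$ over the cells has expectation at most $(M\cdot cr^4M^{-2})^{1/4}$. Thus
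\begin{equation}\label{s1}
E|\Psi(S)-f(A,z)|+E|\Psi(S^*)-f(\hat A,z^*)|\lesssim M^{-1/4}\le\delta^{1/16}.
\end{equation}

\smallskip
{\it Step 2: estimation errors.}
Let $\cE$ be the event that $\|\hat\Gamma-\Gamma\|+\|\hat\Xi-\Xi\|\le r^2n^{-1/3}$. By \eqref{b2}, $P(\cE^c)\le cn^{-1/6}\lesssim\eps$. On $\cE$, the resolvent identity yields
$$
\|K\|+\|\hat K\|\lesssim\delta^{-1},\qquad\|\hat K-K\|+\|\hat H-H\|\lesssim\delta^{-2}n^{-1/3}.
$$
Together with Lemma \ref{l-w}(i) and $E|B|\le cr$, this gives
\begin{equation}\label{s2}
E\bigl(|\hat A-A|I_{\cE}\bigr)\lesssim\delta^{-2}n^{-1/3}+\delta^{-1}n^{-1/6}\lesssim\eps .
\end{equation}
Let $\mathsf J=(\mathsf M,\mathsf PK)$ and $\hat{\mathsf J}=(\mathsf M,\mathsf P\hat K)$. Under $P^*$, the vector $z^*$ is centered normal with covariance $\hat{\mathsf J}\hat\Gamma\hat{\mathsf J}^\top+(0\oplus\hat H)$, while $z^\circ$ has covariance $\mathsf J\Gamma\mathsf J^\top+(0\oplus H)$. On $\cE$ the norm of the difference is $\lesssim\delta^{-3}n^{-1/3}$. By Lemma \ref{l-w}(i), the distance between the law of $z^*$ under $P^*$ and the law of $z^\circ$ is then
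\begin{equation}\label{s3}
\lesssim(k\delta^{-3}n^{-1/3})^{1/2}\lesssim\eps .
\end{equation}

\smallskip
{\it Step 3: normal approximation.}
Apart from a common constant and the common independent terms $\pm\eta^\circ$, the vectors $(A,z)$ and $(A^\circ,z^\circ)$ are the images of $(S(1)-T^{1/2}\theta,B)$ and $(G^\circ,B^\circ)$ under the same nonrandom linear map, whose norm is $\lesssim\delta^{-1}$. By \eqref{b1} and Lemma \ref{l-w}(ii),
\begin{equation}\label{s4}
d_1\bigl((A,z),(A^\circ,z^\circ)\bigr)\lesssim\delta^{-1}n^{-1/4}+(k\delta^{-3}n^{-1/2})^{1/3}\lesssim\eps .
\end{equation}

\smallskip
{\it Step 4: approximate independence.}
The definition of $K$ gives
$$
\cov(G^\circ-KB^\circ,B^\circ)=\Xi-K\Gamma=\delta K .
$$
Consequently,
\begin{equation}\label{cancel}
\cov(A^\circ,\mathsf PKB^\circ+\eta^\circ)=\delta\mathsf PKK^\top\mathsf P-H=0,\qquad\cov(A^\circ,\mathsf MB^\circ)=\delta\mathsf PK\mathsf M^\top .
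\end{equation}
The first identity is the purpose of the added noise, since $\delta KK^\top$ need not be small. To bound the second covariance, take a unit vector $y\in\G$. Using $\Xi^\top=(\Gamma+\delta)K^\top$, we get
$$
0\le\var\langle y,G^\circ-KB^\circ\rangle=\var\langle y,G^\circ\rangle-\langle K^\top y,(\Gamma+2\delta)K^\top y\rangle .
$$
Hence $\delta\|K\|^2\le cr^2$, and \eqref{cancel} implies $\|\cov(A^\circ,z^\circ)\|\le cr(\delta M)^{1/2}$. Let $z'$ be a copy of $z^\circ$ that is independent of everything else. The normal vectors $(A^\circ,z^\circ)$ and $(A^\circ,z')$ have the same mean, and their covariances differ only in the off-diagonal blocks. By Lemma \ref{l-w}(i),
\begin{equation}\label{s5}
d_1\bigl((A^\circ,z^\circ),(A^\circ,z')\bigr)\lesssim\bigl(M(\delta M)^{1/2}\bigr)^{1/2}\lesssim\delta^{1/16}.
\end{equation}

\smallskip
{\it Step 5: the $p$-value.}
The function $g(x)=P\{U^*\ge x\}$ is $1$--Lipschitz, and
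$$
p_\Psi=E^*g\bigl(U+(\Psi(S)-\Psi(S^*))/h\bigr).
$$
For nonrandom $a,x,v$ define
$$
\pi(a,x,v)=Eg\bigl(v+(f(a,x)-f(a,z'))/h\bigr)=P\{f(a,z')+hU^*\ge f(a,x)+hv\}.
$$
By \eqref{s1}--\eqref{s3} and the bound on $P(\cE^c)$, we have $E|p_\Psi-\pi(A,z,U)|\lesssim\eps/h$. The function $\pi$ is $(8/h)$--Lipschitz in $(a,x)$, and $U$ is independent of all the other variables. So \eqref{s4} and \eqref{s5} give
$$
d_1\bigl(\pi(A,z,U),\pi(A^\circ,z',U)\bigr)\lesssim\eps/h .
$$
For each fixed $a$, the variable $f(a,z')+hU$ has a continuous distribution, and $\pi(a,z',U)$ is its survival function evaluated at the variable itself. It is therefore uniform on $[0,1]$. Since $A^\circ$ is independent of $(z',U)$, the variable $\pi(A^\circ,z',U)$ is uniform as well, whatever the value of $\theta$.
\end{proof}

If $d_1(p,U)\le d$, then a coupling and Markov's inequality give $|P\{p\le\alpha\}-\alpha|\le x+d/x$ for all $x>0$. Thus
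\begin{equation}\label{kol}
\sup_\alpha|P\{p\le\alpha\}-\alpha|\le2d^{1/2}.
\end{equation}

\noindent{\it Proof of Theorem \ref{th-gen}.}
Apply Proposition \ref{prop} with $e=0$ and $\mathsf P=I$, and then use \eqref{kol}.\qed

\medskip
\noindent{\it Proof of Theorem \ref{th-main}.}
Let $y_t=Z_t\otimes Z_t-C_t$. Then $\|y_t\|_4\le2\rho$ and
$$
\|y_t-y_t^{(m)}\|_4\le2\|Z_t\otimes Z_t-Z_t^{(m)}\otimes Z_t^{(m)}\|_4\le4\rho^{1/2}\|Z_t-Z_t^{(m)}\|_8 .
$$
Expanding the products in the definition of $S$, we obtain, whether or not $H_0$ holds,
\begin{equation}\label{dec}
S(u)=T^{-1/2}\sum_{t\le Tu}C_t+W(u)+e(u),\qquad|e(u)|\le3T^{-3/2}\max_{i\le T}\Bigl|\sum_{t\le i}Z_t\Bigr|^2 .
\end{equation}
Lemma \ref{l-max} with $q=8$ gives $\|\max_u|e(u)|\|_4\le c\rho T^{-1/2}$. Under $H_0$, \eqref{dep} and \eqref{frame} therefore hold with $\theta=C$ and $r=c\rho$.

Let $\mathsf PA=\Pi A\Pi$, which has rank $D\le4\rho^4$, and let
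$$
\Psi(x)=\max_u|\lambda_j(x(u)_\Pi)-u\lambda_j(x(1)_\Pi)| .
$$
Weyl's inequality gives \eqref{lip}. Consider a path $x(u)=uT^{1/2}C+Y(u)$. Using the first bound of Lemma \ref{l-pert}(i) for $u\le1/n$ and the second for $u>1/n$, we get
$$
|\Psi_j(x)-\Psi(x)|\le4\max_{u\le1/n}|Y(u)|+32\rho nT^{-1/2}\max_u|Y(u)|^2 .
$$
For $x=S$ we have $Y=W+e$, and for $x=S^*$ we have $Y(u)=B^*(u)+uY^*$. Lemmas \ref{l-max} and \ref{l-osc} now yield
$$
E|\Lambda-\Psi(S)|+E|\Lambda^*-\Psi(S^*)|\le c\rho^c\delta^{-1}T^{-1/6}\le c\rho^c\eps .
$$
Since $g$ is $1$--Lipschitz, $E|p-p_\Psi|\le c\rho^c\eps/h$. The theorem follows from Proposition \ref{prop} and \eqref{kol}.\qed

\medskip
\noindent{\it Proof of Corollary \ref{cor}.}
If $\Lambda>q_\alpha+h$, then $p\le P^*\{\Lambda^*>q_\alpha\}\le\alpha$. If $\Lambda\le q_\alpha-h$, then $p\ge P^*\{\Lambda^*\ge q_\alpha\}\ge\alpha$. Now apply Theorem \ref{th-main}.\qed

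\subsection{Proof of Theorems \ref{th-fail}, \ref{th-power} and \ref{th-sep}}\mbox{}

\medskip
\noindent{\it Proof of Theorem \ref{th-fail}.}
Since $C=I_N$, the term $uT^{1/2}C$ cancels in all three statistics. For symmetric $A$,
$$
\var\langle Z_t,AZ_t\rangle=2E\sigma_t^4\tr A^2+(E\sigma_t^4-1)(\tr A)^2 .
$$
Let $\tau(u)=u+(\kappa-1)\min(u,1/2)$. For fixed $N$, Donsker's theorem shows that $W+e$ converges weakly to
$$
\mathbf W(u)=\mathbf M(\tau(u))+w(\tau(u)-u)I_N .
$$
Here $w$ is a standard Wiener process, and $\mathbf M$ is an independent symmetric matrix Brownian motion with $\var\tr(A\mathbf M(t))=2t\tr A^2$.

Given the data, $W^*$ is Gaussian with independent increments. By the argument for \eqref{b2}, its covariance $\sum_{u_b\le u}R_b\otimes R_b$ converges in probability to that of $\mathbf W(u)$, which is continuous in $u$. Hence $(W+e,W^*)$ converges weakly to $(\mathbf W,\mathbf W')$, where $\mathbf W'$ is an independent copy of $\mathbf W$. Thus $\Lambda$, $\Lambda^\dagger$ and $\Lambda^\ddagger$ converge jointly to the values of $\Psi_1$, now with $u\in[0,1]$, at the paths
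$$
\mathbf W(u),\qquad u\mathbf W(1)+\mathbf W'(u),\qquad u\mathbf W(1)+\mathbf W'(u)-u\mathbf W'(1).
$$

Now let $N\to\infty$. The multiples of $I_N$ contribute $O_P(1)$. Without them, the three matrices at time $u$ are distributed as $\mathbf M(v)$, where $v$ equals, respectively,
$$
\tau(u),\qquad u^2\tau(1)+\tau(u),\qquad v^\ddagger(u)=\tau(u)-2u(\tau(u)-u\tau(1)).
$$
We use the classical facts that $N^{-1/2}\lambda_1(\mathbf M(1))\to2$ in probability and that $E\|\mathbf M(1)\|^4\le cN^2$ (cf.\ Davidson and Szarek (2001)). By Doob's inequality, the largest oscillation in operator norm of $N^{-1/2}\mathbf M(\tau(\cdot))$ over $m$ equal subintervals of $[0,1]$ has expectation at most $cm^{-1/4}$. Pointwise convergence therefore implies uniform convergence. After division by $2N^{1/2}$, the three limits converge in probability to the maxima of the absolute values of
\begin{gather*}
\phi(u)=\sqrt{\tau(u)}-u\sqrt{\tau(1)},\qquad\phi^\dagger(u)=\sqrt{u^2\tau(1)+\tau(u)}-u\sqrt{2\tau(1)},\\
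\phi^\ddagger(u)=\sqrt{v^\ddagger(u)}-u\sqrt{\tau(1)} .
\end{gather*}
These functions are continuous and vanish at $0$ and $1$.

Let $0<u<1$. Since $\tau(u)\ge u\tau(1)$, we have $y=\tau(u)/(u^2\tau(1))>1$. The inequality $0<\sqrt{1+y}-\sqrt2<\sqrt y-1$ gives $0<\phi^\dagger(u)<\phi(u)$. If $\kappa=2$, then $\tau(u)>u\tau(1)$, so that $v^\ddagger(u)<\tau(u)$. Also $v^\ddagger(u)\ge u^2\tau(1)$, because $\mathbf W$ and $\mathbf W'$ are independent. Hence $0\le\phi^\ddagger(u)<\phi(u)$.

In both cases the maximum for the bootstrap is strictly smaller than $\max\phi$. It follows that $\lim_N\limsup_TP\{\Lambda^\dagger\ge\Lambda\}=0$, and likewise for $\Lambda^\ddagger$ when $\kappa=2$. These probabilities equal $Ep^\dagger$ and $Ep^\ddagger$, so Markov's inequality completes the proof.\qed

\medskip
\noindent{\it Proof of Theorem \ref{th-power}.}
By \eqref{dec} and Weyl's inequality,
$$
\Lambda\ge T^{1/2}s-2\max_u|W(u)+e(u)| .
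$$
Since $S^*(u)-uS^*(1)=B^*(u)$, we also have $\Lambda^*\le\max_u|B^*(u)|$, whatever the value of $\hat K$. The nonrandom term in \eqref{dec} contributes at most $2\omega T^{1/2}/n$ to each $|R_b|$. Doob's inequality therefore gives
$$
E\Lambda^*\le c\Bigl(\sum_bE|R_b|^2\Bigr)^{1/2}\le c\bigl(\rho+\omega(T/n)^{1/2}\bigr).
$$
Thus
$$
Ep\le P\Bigl\{\Lambda^*+1+2\max_u|W(u)+e(u)|\ge T^{1/2}s\Bigr\}\le\frac{c(\rho+\omega(T/n)^{1/2})}{T^{1/2}s},
$$
and $P\{p>\alpha\}\le Ep/\alpha$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{th-sep}.}
By \eqref{dec}, $S$ has the form \eqref{frame} with $\theta=C$, plus a nonrandom path that vanishes at $0$ and $1$ and has Lipschitz constant at most $\rho$. The proof of Lemma \ref{l-osc} is unaffected by this term. Hence both $S^*$ and $S^\dagger$ are of the form $x(u)=B^*(u)+u(T^{1/2}C+Y)$ with $E|Y|^2\le c\rho^4/\delta$. For such a path put
$$
\varrho(u)=\lambda_j(x(u))-u\lambda_j(x(1))-\langle v,B^*(u)v\rangle ,
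$$
with $v$ as in Lemma \ref{l-pert}(ii). Weyl's inequality gives $|\varrho(u)|\le2|B^*(u)|$, which we use for $u\le1/n$. For $u>1/n$, Lemma \ref{l-pert}(ii) gives
$$
|\varrho(u)|\le c\rho nT^{-1/2}\bigl(|B^*(u)|^2+|Y|^2\bigr).
$$
By \eqref{osc}, $E\max_u|\varrho(u)|\le c\rho^c\delta^{-1}T^{-1/6}$. So $\Lambda^*$ and $\Lambda^\dagger$ are both within this $L^1$ distance of $\max_u|\langle v,B^*(u)v\rangle|$.\qed

\end{document}
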